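\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\g{{\bf g}}
\def\so{{\rm so}}
\def\pf{\noindent{\bf Proof:\ }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{On the Weight One Spaces of\\ Self-Dual Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a bounded error in the central charge, which integers occur as the
dimension of the weight one space of a self-dual vertex operator algebra of given central
charge~$c$. Up to this error, the Sugawara bound is the only obstruction. The least integer
which does not occur has the asymptotic expansion $2c^2-4c^{3/2}-4c^{5/4}-4c^{9/8}-\cdots$.
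The required vertex operator algebras are obtained from triply even codes. We also show that
every orthogonal Kac-Moody structure of level one occurs within a bounded distance of its
Sugawara charge.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The central charge $c$ of a self-dual (or holomorphic) vertex operator algebra $V$ is a
multiple of~$8$, and the first coefficient of its character which can vary is the dimension of
the weight one space $V_1$. Let $S(c)$ be the set of these dimensions. Dong and
Mason~\cite{DM-small} showed that $S(8)=\{248\}$ and $S(16)=\{496\}$. The list of
Schellekens~\cite{Sch}, which is now a theorem (cf.~\cite{EMS}), shows that $S(24)$ consists of
thirty multiples of $12$ between $0$ and $1128$.

No such list is available for $c\geq 32$. In central charge $32$ the character equals
$j^{1/3}(j+d-992)$ with $d=\dim V_1$, and this series has non-negative integral coefficients
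for every $d\geq 248$. One therefore has to decide which of the admissible series belong to a
vertex operator algebra. This realization problem is discussed for $c>24$ by Chandra and
Mukhi~\cite{CM}. For its counterpart in small central charge with several irreducible modules,
see~\cite{Su,WHL}.

\medskip

The previous results for $c\geq 32$ concern special families. King~\cite{King} found the root
systems of the even unimodular lattices of rank~$32$. Das, Gowdigere and Mukhi~\cite{DGM}
proposed $34$ infinite series of self-dual vertex operator algebras of unbounded central charge.
Series of this kind can be obtained by adding free fermions to the self-dual vertex operator
superalgebras of central charge at most~$24$, which were classified by H\"ohn and
M\"oller~\cite{HM}. Ampagouni, Mason and Mertens~\cite{AMM} listed the possible root systems in
central charge $32$ under a balancing condition. The integers which are candidates for $S(c)$
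range from $0$ to $2c^2-c$, and we are not aware of an earlier result describing $S(c)$
throughout this range.

\medskip

In this paper we decide membership in $S(c)$ for all but $O(c)$ of these integers. The answer
involves a function which depends only on Lie theory. A {\it Kac-Moody structure\/} is a
reductive Lie algebra with a positive integral level attached to each simple ideal. Let
$\sigma(d)$ be the least Sugawara central charge of a Kac-Moody structure of dimension~$d$.

\smallskip

We prove the following three theorems.

\begin{thm}\label{main}
Let $d\geq 0$ be an integer and let $c$ be a positive multiple of~$8$. If $d\in S(c)$, then
$c\geq\sigma(d)$. Conversely, if $c\geq\sigma(d)+2\cdot 10^5$, then there is a self-dual framed
vertex operator algebra $V$ of central charge $c$ with $\dim V_1=d$.
\end{thm}

Up to a bounded error, $\sigma(d)$ is computed by expanding $d$ greedily into triangular
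numbers (Proposition~\ref{greedy}). The second statement of Theorem~\ref{main} is deduced from a
result in which the whole Kac-Moody structure is prescribed. We write $\so_{N,1}$ for the
structure formed by the currents of $N$ free fermions. Its Sugawara charge is $N/2$.

\begin{thm}\label{orthogonal}
Let $N_1,\ldots,N_m\geq 2$ be integers, where $m\geq 0$ is arbitrary. For every multiple $c$
of $8$ with
$$c\ \geq\ \tfrac12(N_1+\cdots+N_m)+\min(504\,m,\,132804)+48,$$
there is a self-dual framed vertex operator algebra of central charge $c$ with Kac-Moody
structure $\so_{N_1,1}\oplus\cdots\oplus\so_{N_m,1}$.
\end{thm}

For $c\geq 16$ the largest element of $S(c)$ is $2c^2-c$. The gaps below it are described as
follows.

\begin{thm}\label{gaps}
Let $c$ tend to infinity through the multiples of $8$.
\begin{itemize}
\item[(a)] For each fixed $J\geq 1$, the least non-negative integer not in $S(c)$ equals
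$$2c^2-4\sum_{j=1}^J c^{1+2^{-j}}+O\bigl(c^{1+2^{-J-1}}\bigr).$$
\item[(b)] The number of integers between $0$ and $2c^2-c$ which are not in $S(c)$ equals
$\frac83\,c^{3/2}+O(c^{5/4})$.
\end{itemize}
\end{thm}

The constants are large, and we obtain no new information about $S(32)$. The point is that they
depend neither on $d$ nor on the number of summands.

\medskip

Section~\ref{prelim} fixes the notation and states the results which we quote.
Section~\ref{least} finds the Kac-Moody structures of least Sugawara charge in each large
dimension. Section~\ref{constructions} contains the constructions and the proofs of the three
theorems. In Section~\ref{discussion} we describe the cases which remain undecided.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Codes and vertex operator algebras}\label{prelim}

\subsection{Binary codes}

A {\it code\/} of length $n$ is a subspace $D$ of $\F_2^n$, and $D^\perp$ denotes its dual. The
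{\it weight\/} $|\beta|$ of a word $\beta$ is the number of its non-zero coordinates. A code is
{\it triply even\/} if all its weights are divisible by~$8$.

Two coordinates are {\it equivalent\/} if every word of $D$ takes the same value on both. The
words of weight $2$ in $D^\perp$ are thus exactly the pairs of distinct equivalent coordinates.
The {\it shape\/} of $D$ is the list of sizes of the equivalence classes with at least two
elements.

\begin{defi}
A code is {\it admissible\/} if it contains the all-one vector and the weights of its non-zero
words are divisible by $16$ and at least~$32$.
\end{defi}

In particular, an admissible code is triply even and its length is divisible by~$16$.

\smallskip

We describe codes by multisets in affine spaces. Let $a:\F_2^r\longrightarrow\Z_{\geq0}$ be a
non-zero function. Take $a(x)$ coordinates for each point $x$, and let $D(a)$ be the code
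obtained by evaluating the affine functions $f:\F_2^r\longrightarrow\F_2$ on these coordinates.
It contains the all-one vector, and the word belonging to $f$ has weight
\begin{equation}\label{weight}
w(f)=\sum_{f(x)=1}a(x).
\end{equation}
Since affine functions separate points, the shape of $D(a)$ is the list of those values $a(x)$
which are at least~$2$.

\subsection{Vertex operator algebras}

A {\it self-dual\/} vertex operator algebra is a simple, rational, $C_2$-cofinite vertex
operator algebra of CFT-type which is its own unique irreducible module. Unitarity is not
assumed. Tensor products of self-dual vertex operator algebras are self-dual, and their central
charges and weight one spaces add.

\begin{thm}[\cite{DM-eff,DM-int}]\label{reductive}
Let $V$ be a self-dual vertex operator algebra. Then $V_1$ is a reductive Lie algebra on which
the invariant form of $V$ is non-degenerate. Each simple ideal of $V_1$ generates a simple
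affine vertex operator algebra of positive integral level.
\end{thm}

Hence $V$ determines a Kac-Moody structure. The {\it summands\/} of a Kac-Moody structure are
its simple ideals with their levels, together with one-dimensional spaces decomposing the
center. The {\it charge\/} of a simple summand $\g$ of level $k$ is $k\dim\g/(k+h^\vee)$, where
$h^\vee$ is the dual Coxeter number. A one-dimensional summand has charge~$1$. The charge of
the structure is the sum of the charges of its summands.

The next statement is well known. We recall the proof since we do not assume unitarity.

\begin{prop}\label{sugawara}
The charge $s$ of the Kac-Moody structure of a self-dual vertex operator algebra $V$ is at most
the central charge $c$ of $V$.
\end{prop}

\pf The center of $V_1$ is orthogonal to the simple ideals. It is therefore non-degenerate and
generates a simple Heisenberg vertex operator algebra. By Theorem~\ref{reductive}, the
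subalgebra $U$ generated by $V_1$ is a non-zero quotient of a tensor product of simple affine
and Heisenberg vertex operator algebras. This tensor product is simple, so $U$ is isomorphic to
it as a graded space.

Let $t$ tend to $0$ from above. By \cite[\S13.13]{Kac} and the transformation law of the
$\eta$-function, one has $\log\chi_U(it)\sim\pi s/(12t)$ if $U_1\neq0$. By Zhu's
theorem~\cite{Zhu}, $\chi_V(it)=\chi_V(i/t)$, and so $\log\chi_V(it)\sim\pi c/(12t)$. The claim
follows from $\dim U_n\leq\dim V_n$. \qed

\medskip

Put $T(N)=N(N-1)/2$. For $N\geq2$, the products $\psi_i\psi_j$ of $N$ free fermions span a
Kac-Moody structure $\so_{N,1}$ of dimension $T(N)$ and charge $N/2$. It is one-dimensional for
$N=2$, and it is ${\rm sl}_2$ at level $2$ for $N=3$. For $N\geq4$ it is the Lie algebra $\so_N$
with all levels equal to~$1$.

\smallskip

A simple vertex operator algebra is {\it framed\/} if it contains $L(\frac12,0)^{\otimes n}$ as
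a subalgebra with the same Virasoro element. Its central charge is then $n/2$. We write
$L(h_1,\ldots,h_n)$, with $h_i\in\{0,\frac12,\frac1{16}\}$, for the irreducible modules of this
subalgebra.

\begin{thm}[\cite{DGH,Miy}]\label{framed}
A framed vertex operator algebra $V$ is rational, $C_2$-cofinite and of CFT-type. There are
codes $C$ and $D$ of length $n$, called the structure codes, with the following properties.
\begin{itemize}
\item[(a)] One has $V=\bigoplus_{\beta\in D}V^\beta$, where $V^\beta$ is a sum of modules
$L(h_1,\ldots,h_n)$ in which $h_i=\frac1{16}$ exactly when $\beta_i=1$.
\item[(b)] The algebra $V^0$ is isomorphic to the subalgebra
$\bigoplus_{\alpha\in C}L(\frac{\alpha_1}2,\ldots,\frac{\alpha_n}2)$ of the vertex operator
superalgebra of $n$ free fermions.
\end{itemize}
\end{thm}

\begin{thm}[Lam and Yamauchi, {\cite[Theorem~10 and Remark~6]{LY}}]\label{lamyamauchi}
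Let $D$ be a triply even code of length divisible by $16$ which contains the all-one vector.
Then there is a self-dual framed vertex operator algebra with structure codes $(D^\perp,D)$.
\end{thm}

We finally need the Moonshine module $V^\natural$ of~\cite{FLM}. It has central charge $24$ and
$V^\natural_1=0$. It is framed~\cite{DMZ} and self-dual~\cite{Dong}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Kac-Moody structures of least charge}\label{least}

We show that a Kac-Moody structure of given dimension and least charge is orthogonal of level
one, apart from a piece of bounded size.

\medskip

The {\it ratio\/} of a summand is its dimension divided by its charge. It equals $1+h^\vee/k$
for a simple summand of level $k$, and it equals $1$ for a one-dimensional summand.
Table~\ref{levelone} lists the values at level one. The charge increases with the level and the
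ratio decreases. In particular, the minimum defining $\sigma(d)$ exists.

\begin{table}[ht]
\caption{Simple summands at level one}\label{levelone}
\renewcommand{\arraystretch}{1.3}
$$\begin{array}{|l|cccccccc|}\hline
\hbox{type} & A_n & C_n\ (n\geq2) & \so_M\ (M\geq7) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\hbox{dimension} & n(n+2) & n(2n+1) & T(M) & 14 & 52 & 78 & 133 & 248\\
\hbox{charge} & n & \frac{n(2n+1)}{n+2} & \frac M2 & \frac{14}5 & \frac{26}5 & 6 & 7 & 8\\
\hbox{ratio} & n+2 & n+2 & M-1 & 5 & 10 & 13 & 19 & 31\\ \hline
\end{array}$$
\end{table}

\begin{lem}\label{ratio}
Consider a Kac-Moody structure of dimension $d>0$ and charge $s$.
\begin{itemize}
\item[(a)] Some summand has ratio at least $d/s$.
\item[(b)] A summand of ratio greater than $\max(s+2,31)$ is $\so_{M,1}$ for some $M\geq7$.
\item[(c)] One has $d\leq s\cdot\max(2s-1,31)$ and $s\geq\sqrt{d/2}-4$.
\end{itemize}
\end{lem}

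\pf The number $d/s$ is the mean of the ratios, weighted by the charges. This gives~(a).

By Table~\ref{levelone}, a summand of type $A_n$ or $C_n$, at any level, has ratio at most $n+2$
and charge at least~$n$. Exceptional and one-dimensional summands have ratio at most~$31$. A
summand $\so_M$ of level at least $2$ has ratio at most $M/2$ and charge at least $M-1$. This
gives~(b).

A summand $\so_{M,1}$ has ratio $M-1\leq2s-1$. Since $s+2\leq\max(2s-1,31)$, the first
inequality in (c) follows from (a) and~(b). It implies $d\leq\max(2s^2,31s)\leq2(s+4)^2$. \qed

\medskip

For $d\geq1$, let $N(d)\geq2$ be the largest integer $N$ with $T(N)\leq d$, and put
$e(d)=d-T(N(d))$. Because $T(N+1)-T(N)=N$, one has
\begin{equation}\label{Nbounds}
\sqrt{2d}-1\leq N(d)\leq\sqrt{2d}+1,\qquad 0\leq e(d)\leq N(d)-1\leq\sqrt{2d}.
\end{equation}

\begin{defi}
The function $\nu$ is defined by $\nu(0)=0$ and $\nu(d)=N(d)+\nu(e(d))$ for $d\geq1$.
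\end{defi}

Thus $\nu(d)=N_1+\cdots+N_m$, where $d=T(N_1)+\cdots+T(N_m)$ is the greedy expansion of $d$.
The structure $\bigoplus_i\so_{N_i,1}$ has dimension $d$ and charge $\nu(d)/2$.

Since $N\leq2T(N)$ for $N\geq2$, one has $\nu(d)\leq2d$. We insert this bound into the
recursion and then insert the result once more. Using~(\ref{Nbounds}), we obtain
\begin{equation}\label{nubounds}
\nu(d)\leq3\sqrt{2d}+1,\qquad
\sqrt{2d}-1\leq\nu(d)\leq\sqrt{2d}+3(8d)^{1/4}+2.
\end{equation}

\begin{prop}\label{greedy}
If $N(d)\geq10^5$, then every Kac-Moody structure of dimension $d$ and charge $\sigma(d)$ has
the summand $\so_{N(d),1}$. For all $d\geq0$ one has
$$\tfrac12\,\nu(d)-51000\ \leq\ \sigma(d)\ \leq\ \tfrac12\,\nu(d).$$
\end{prop}

\pf The upper bound for $\sigma(d)$ is given by the greedy expansion. Put $N=N(d)\geq10^5$ and
$e=e(d)<N$, and consider a structure of dimension $d$ and charge $s=\sigma(d)$. Then
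$s\leq\frac12(N+\nu(e))$. By~(\ref{nubounds}), this gives both $s\leq0.51\,N$ and
\begin{equation}\label{upper}
s\leq\frac N2+\sqrt{\frac e2}+\frac32(8N)^{1/4}+1.
\end{equation}
It follows that $d/s\geq(N-1)/1.02>0.97\,N>\max(s+2,31)$. By Lemma~\ref{ratio}, there is a
summand $\so_{M,1}$ with $M>0.97\,N$. Moreover $M\leq N$, because $T(M)\leq d$.

Suppose that $j=N-M\geq1$, and note that $j<0.03\,N$. The other summands have total dimension
$d-T(M)\geq e+jM\geq e+0.97\,jN$. Lemma~\ref{ratio}(c), applied to them, gives
$$s\geq\frac{N-j}2+\sqrt{\frac{e+0.97\,jN}2}-4.$$
Together with~(\ref{upper}) we get
\begin{equation}\label{compare}
\sqrt{\frac{e+0.97\,jN}2}-\sqrt{\frac e2}\ \leq\ \frac j2+\frac32(8N)^{1/4}+5.
\end{equation}
The left side decreases with $e$, so it is at least $\sqrt{N/2}\,(\sqrt{1+0.97j}-1)$. The
quotient $(\sqrt{1+0.97j}-1)/\sqrt j$ increases with $j$ and exceeds $0.4$ for $j=1$. Hence the
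left side of~(\ref{compare}) exceeds $0.28\sqrt{jN}$. On the right side we have
$j/2\leq0.09\sqrt{jN}$, and $\frac32(8N)^{1/4}+5\leq0.16\sqrt N$ for $N\geq10^5$. The right side
is therefore at most $0.25\sqrt{jN}$, a contradiction. Thus $M=N$.

Removing and adding the summand $\so_{N,1}$ now shows that $\sigma(d)=N/2+\sigma(e)$. The
difference $\frac12\nu(d)-\sigma(d)$ is therefore unchanged when $d$ is replaced by $e(d)$, as
long as $N(d)\geq10^5$. After finitely many such steps we reach a value $d'$ with $d'=0$ or
$N(d')<10^5$. There the difference is at most
$\frac12\nu(d')\leq\frac12(10^5+3\sqrt{2\cdot10^5}+1)<51000$. \qed

\begin{rem}\label{maximum}\rm
For $c\geq16$, Proposition~\ref{sugawara} and Lemma~\ref{ratio}(c) give
$\dim V_1\leq2c^2-c=T(2c)$. Equality holds for the vertex operator algebra of the even
unimodular lattice $D_c^+$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

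\section{Constructions starting from affine spaces}\label{constructions}

We now realize the orthogonal structures, and then deduce the description of $S(c)$.

\subsection{The general approach}

Triply even codes were used in~\cite{Lam,LS} to construct self-dual vertex operator algebras of
central charge $24$ and to find their Lie algebras. For admissible codes this computation is
immediate, because the $V^\beta$ with $\beta\neq0$ do not contribute.

\begin{prop}\label{codetovoa}
Let $D$ be an admissible code of length $n$ and shape $(N_1,\ldots,N_m)$. Then there is a
self-dual framed vertex operator algebra of central charge $n/2$ with Kac-Moody structure
$\so_{N_1,1}\oplus\cdots\oplus\so_{N_m,1}$.
\end{prop}

\pf Let $V$ be given by Theorem~\ref{lamyamauchi}. For $0\neq\beta\in D$, all weights of
$V^\beta$ are at least $|\beta|/16\geq2$ by Theorem~\ref{framed}(a). Hence $V_1=(V^0)_1$. By
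Theorem~\ref{framed}(b), this space is spanned by the products $\psi_i\psi_j$ for which
$\{i,j\}$ is the support of a word of $D^\perp$. These are the pairs of distinct equivalent
coordinates. Thus $V_1$ is the sum of the currents of mutually disjoint sets of
$N_1,\ldots,N_m$ free fermions. \qed

\medskip

The excess of the central charge over the Sugawara charge is half the number of coordinates
which are equivalent to no other coordinate. Our task is to keep this number bounded.

\subsection{Existence}

We use three kinds of building blocks. The first has no currents.

\begin{lem}\label{padding}
For every multiple $c\geq48$ of $8$, there is a self-dual framed vertex operator algebra of
central charge $c$ with trivial weight one space.
\end{lem}

\pf The constant function $a=1$ on $\F_2^6$ gives the first order Reed-Muller code of length
$64$. It is admissible and has empty shape. Proposition~\ref{codetovoa} therefore gives an
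example of central charge~$32$. Every multiple $c\geq48$ of $8$ has the form $24u+32v$ with
integers $u,v\geq0$. So we can take tensor products of this example and of $V^\natural$. \qed

\medskip

The second block carries a single summand. Adding subspaces to correct the divisibility of a
multiset is a standard device in the theory of divisible codes, cf.~\cite{KK}.

\begin{lem}\label{single}
Let $N\geq2$, and let $\rho\in\{1,\ldots,16\}$ be congruent to $N$ modulo~$16$. There is an
admissible code of shape $(N)$ and length $N+63\rho$.
\end{lem}

\pf Write $\F_2^{6\rho}=W_1\oplus\cdots\oplus W_\rho$ with subspaces of dimension $6$. Since
$N\geq\rho$, the function
$$a=(N-\rho)\,{\bf 1}_{\{0\}}+{\bf 1}_{W_1}+\cdots+{\bf 1}_{W_\rho}$$
is non-negative. It takes the value $N$ at the origin, the value $1$ at $63\rho$ further points,
and the value $0$ elsewhere. So $D(a)$ has the stated shape and length.

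An affine function $f$ takes the value $1$ at $0$, $32$ or $64$ points of each $W_i$. Since $16$
divides $N-\rho$, it divides the weight~(\ref{weight}). If $f$ vanishes on all $W_i$, then
$f=0$. Otherwise $w(f)\geq32$. \qed

\medskip

The third block carries $32$ summands and has no excess at all.

\begin{lem}\label{group}
Let $N_1,\ldots,N_{32}\geq2$ be congruent to each other modulo $16$. There is an admissible code
of shape $(N_1,\ldots,N_{32})$ and length $N_1+\cdots+N_{32}$.
\end{lem}

\pf Let $a$ take the values $N_1,\ldots,N_{32}$ at the points of $\F_2^5$, in any order. A
non-zero affine function $f$ takes the value $1$ at $16$ or $32$ points. Hence $w(f)$ is a sum
of $16$ or $32$ congruent integers, each at least $2$. It is therefore divisible by $16$ and at
least~$32$. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{orthogonal}:\ }
Sort the $N_i$ by their residues modulo $16$. Within each residue class, form as many disjoint
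groups of $32$ members as possible. Apply Lemma~\ref{group} to each group and Lemma~\ref{single}
to each remaining $N_i$. Let $V'$ be the tensor product of the vertex operator algebras which
Proposition~\ref{codetovoa} attaches to these codes. It is self-dual and framed, and it has the
required Kac-Moody structure. (For $m=0$ we take $V'={\bf C}$.)

The central charge $c'$ of $V'$ is a multiple of $8$. It exceeds $\frac12\sum_iN_i$ by
$63\rho/2\leq504$ for each remaining $N_i$ of residue $\rho$. At most $31$ members of each
residue class remain. The total excess is therefore at most $504\,m$, and also at most
$$31\cdot\frac{63}2\cdot(1+2+\cdots+16)=132804.$$
Hence $c-c'$ is a multiple of $8$ which is at least $48$. We finish by tensoring $V'$ with the
vertex operator algebra of central charge $c-c'$ from Lemma~\ref{padding}. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{main}:\ }
The first statement is Proposition~\ref{sugawara}. For the second, Proposition~\ref{greedy}
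gives
$$c\geq\tfrac12\,\nu(d)-51000+2\cdot10^5\geq\tfrac12\,\nu(d)+132804+48.$$
Now apply Theorem~\ref{orthogonal} to the greedy expansion of $d$. \qed

\subsection{The missing dimensions}

Put $K=4\cdot10^5$. Theorem~\ref{main} and Proposition~\ref{greedy} show that
\begin{equation}\label{criterion}
\nu(d)\leq2c-K\quad\Longrightarrow\quad d\in S(c)\quad\Longrightarrow\quad\nu(d)\leq2c+K.
\end{equation}
It remains to study the function $\nu$. For real $x\geq0$, let $\mu(x)$ be the maximum of
$\frac12\nu(d)$ over the integers $0\leq d\leq2x^2$.

\begin{lem}\label{mu}
For each fixed $J\geq0$ one has, as $x\to\infty$,
$$\mu(x)=\sum_{j=0}^Jx^{2^{-j}}+O\bigl(x^{2^{-J-1}}\bigr).$$
\end{lem}

\pf We claim that for $x\geq2$
\begin{equation}\label{murecursion}
x-1+\mu\bigl(\sqrt{x-3/2}\,\bigr)\ \leq\ \mu(x)\ \leq\ x+\tfrac12+\mu\bigl(\sqrt x\,\bigr).
\end{equation}
If $1\leq d\leq2x^2$, then $N(d)\leq2x+1$ and $e(d)\leq2x$ by~(\ref{Nbounds}). This proves the
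upper bound. For the lower bound, put $N=\lfloor2x\rfloor-1>2x-2$, and let $e$ be any integer
with $0\leq e\leq2x-3$. Then $e<N$. So $d=T(N)+e$ satisfies $\nu(d)=N+\nu(e)$ and
$d<T(N+1)\leq2x^2$. Taking the maximum over $e$ proves the claim.

By~(\ref{nubounds}) one has $\mu(x)\leq3x+\frac12$. Hence (\ref{murecursion}) gives the case
$J=0$. Inserting the case $J$ into both sides of~(\ref{murecursion}) gives the case $J+1$,
because $(x-3/2)^\alpha=x^\alpha+O(1)$ for $0<\alpha\leq1$. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{gaps}:\ }
(a) Write the least missing integer as $\gamma=2x^2$ with $x\geq0$. By~(\ref{criterion}) one has
$\nu(\gamma)>2c-K$. Hence $\mu(x)>c-K/2$, and $x$ tends to infinity with $c$. All integers
$0\leq d\leq2(x-1)^2$ lie in $S(c)$, so that $\mu(x-1)\leq c+K/2$. Lemma~\ref{mu} now gives
$$c=\sum_{j=0}^Jx^{2^{-j}}+O\bigl(x^{2^{-J-1}}\bigr).$$
In particular $x=c+O(\sqrt c)$, and so $x^{2^{-j}}=c^{2^{-j}}+O(1)$ for $j\geq1$. We obtain
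$$x=c-\sum_{j=1}^Jc^{2^{-j}}+O\bigl(c^{2^{-J-1}}\bigr).$$
The statement follows by squaring, since the square of the sum over $j$ is $O(c)$.

\smallskip

(b) For $c\geq48$, the endpoints $0$ and $T(2c)$ lie in $S(c)$ by Lemma~\ref{padding} and
Remark~\ref{maximum}. The integers strictly between them are written uniquely as $d=T(N)+e$ with
$2\leq N<2c$ and $0\leq e<N$, and then $\nu(d)=N+\nu(e)$.

Fix $e$. By~(\ref{criterion}), $d$ is missing if $N>2c-\nu(e)+K$, and $d$ occurs if
$N\leq2c-\nu(e)-K$. The number of missing integers belonging to $e$ is therefore
$\min(\nu(e),2c-e)+O(1)$. Since $\nu(e)=O(\sqrt c)$, the minimum differs from $\nu(e)$ for only
$O(\sqrt c)$ values of $e$, and then by $O(\sqrt c)$. Using~(\ref{nubounds}), we find that the
total number of missing integers is
$$\sum_{e<2c}\nu(e)+O(c)=\sum_{e<2c}\sqrt{2e}+O(c^{5/4})=\frac83\,c^{3/2}+O(c^{5/4}).$$
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

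\section{Discussion}\label{discussion}

Our description of $S(c)$ is not exact. The criterion~(\ref{criterion}) leaves the integers $d$
with $|\nu(d)-2c|\leq K$ undecided. In the notation of the last proof, each of the fewer than
$2c$ values of $e$ accounts for at most $2K+1$ of them. So $O(c)$ of the integers up to $2c^2-c$
remain. We have not tried to optimize $K$. The additive constant in Theorem~\ref{main} cannot be
omitted, since $\sigma(0)=0$ while $0\notin S(16)$.

\medskip

There is a reason to expect that the remaining cases are difficult. If $c\geq32$ and
$\dim V_1>c(c+2)$, then Proposition~\ref{sugawara} and Lemma~\ref{ratio} show that $V_1$ has
exactly one summand $\so_{N,1}$ with $N\geq c+4$. In the picture of~\cite{HM}, its commutant
should be the even part of a self-dual vertex operator superalgebra of central charge $c-N/2$.
An exact description of $S(c)$ for large $c$ would then include the corresponding problem for
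such superalgebras in every smaller central charge, in particular the problem for central
charge~$32$.

\medskip

For $c=24$, the dimension of $V_1$ is always divisible by $12$. Theorem~\ref{gaps} shows that no
congruence of this kind survives in large central charge. There the gaps in $S(c)$ come from the
spacing of the dimensions of the orthogonal Lie algebras, and the terms $c^{3/2}$, $c^{5/4}$,
$\ldots$ record the successive steps of the greedy expansion.

\medskip

Theorem~\ref{orthogonal} concerns only orthogonal summands of level one. We do not know for
which other families of Kac-Moody structures the least central charge of a self-dual realization
stays within a bounded distance of the Sugawara charge.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
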